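\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\begin{document}

\noindent
{\Large\bf Area-preserving deformations of a waveguide:\\
optimal conditions for binding}
\vspace{8mm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} We study the Dirichlet Laplacian in the strip
$0<y<a(1+\lambda f(x))$, where $f$ has zero mean and is supported in
$[-b,b]$. No such profile binds at weak coupling if and only if
$b\le\beta a$, where $\beta a$ is the half-length at which a Neumann window
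in the straight strip acquires its second eigenvalue; we prove
$0.722<\beta<0.725$. A weakly bound state exists if
$\|f'\|^2\le\frac34(\pi/a)^2\|f\|^2$, and the constant $\frac34$ is the best
possible. Away from the endpoints both conclusions are uniform in $f$. Both
fail for large deformations, but they hold at every amplitude if $\beta$ and
$\frac34$ are replaced by $0.438$ and $\frac13$.}

\section{Introduction}

A local change of width can trap a quantum particle in a hard-wall channel;
see \cite{EK} for this and related effects. For a gentle one-sided
deformation of a planar strip, Bulla, Gesztesy, Renger and Simon \cite{BGRS}
showed that the sign of the added area decides whether a bound state appears.

The critical case, in which the area is unchanged, was first treated by Exner
and Vugalter \cite{EV}. For a strip of width $a(1+\lambda f(x))$, with $f$
smooth and supported in $[-b,b]$, they proved that at small $|\lambda|$
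\begin{equation}\label{old}
\begin{array}{ll}
\text{there is no bound state if} & b<\dfrac{\sqrt3}{4}\,a\approx0.433\,a,\\[3mm]
\text{there is one if} & \dfrac{a^2\|f'\|^2}{\pi^2\|f\|^2}
<\dfrac{6}{9+\sqrt{90+12\pi^2}}\approx0.256,
\end{array}
\end{equation}
and that in the second case the gap is of order $\lambda^4$. They pointed out
that their result is not optimal. Borisov, Exner, Gadyl'shin and
Krej\v{c}i\v{r}\'{\i}k \cite{BEGK} later computed the second-order term of the
weak-coupling expansion, which gives a criterion for each individual profile.
An existence condition of the type (\ref{old}) is also known for soft
waveguides \cite{EKL}. To our knowledge, the best constants in (\ref{old})
have not been found. Moreover, all these results require $|\lambda|$ to be
smaller than an unspecified number depending on $f$.

Here we determine both optimal constants, including the cases of equality. The
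first turns out to be a spectral threshold of another model, the strip with a
Neumann window \cite{ESTV,BEG}. We then ask how small the deformation has to
be. Strictly within the optimal ranges, a bound on $\lambda f$ itself is
enough, whatever its derivatives are. The smallness cannot be dropped there,
but it can be dropped in ranges which are still larger than those in
(\ref{old}).

\section{The results}

By a {\em critical profile} we mean a real, compactly supported Lipschitz
function $f\ne0$ with $\int f\,dx=0$. We call $\lambda\in\R$ {\em admissible}
if $1+\lambda f>0$, and consider the Dirichlet Laplacian on
\[
\Omega_\lambda:=\{(x,y)\in\R^2:\ 0<y<a(1+\lambda f(x))\}.
\]
Its essential spectrum is $[(\pi/a)^2,\infty)$, and a {\em bound state} is an
eigenvalue below $(\pi/a)^2$. Unlabelled norms are those of $L^2$.

Consider also the Laplacian on $\Omega_0$ with the Neumann condition on
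$(-b,b)\times\{a\}$ and the Dirichlet condition elsewhere. Let $\beta a$ be
the largest $b$ for which it has at most one eigenvalue below $(\pi/a)^2$.
This is the first critical half-length of \cite{ESTV,BEG}, where bracketing
gives $1/\sqrt3<\beta<2/\sqrt3$. It is determined by equation (\ref{root})
below.

\begin{theorem}\label{nonexistence}
(a) If $f$ is a critical profile with $\supp f\subset[-b,b]$ and
$b\le\beta a$, there is no bound state for all sufficiently small $|\lambda|$.

(b) For every $b>\beta a$ there is a critical profile $f\in C_0^\infty(-b,b)$
which produces a bound state for all sufficiently small $\lambda\ne0$.

(c) We have $0.722<\beta<0.725$.
\end{theorem}

Let $\hat f$ be the unitary Fourier transform of $f$, and put
\begin{equation}\label{Q}
m(t):=\sqrt{1-t}\,\cot\big(\pi\sqrt{1-t}\big)\quad(t>0),\qquad
Q(f):=\int_\R m\Big(\frac{a^2k^2}{\pi^2}\Big)|\hat f(k)|^2\,dk.
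\end{equation}

\begin{theorem}\label{existence}
(a) If a critical profile satisfies
\[
\|f'\|^2\le\frac34\Big(\frac\pi a\Big)^2\|f\|^2,
\]
then $Q(f)<0$, and for all sufficiently small $\lambda\ne0$ there is exactly
one bound state,
\begin{equation}\label{asymptotics}
\epsilon(\lambda)=\Big(\frac\pi a\Big)^2-\frac{\pi^6}{a^4}\,Q(f)^2\lambda^4
+\OO(|\lambda|^5).
\end{equation}

(b) For every $\gamma>\frac34$ there is a smooth critical profile with
$\|f'\|^2<\gamma(\pi/a)^2\|f\|^2$ which produces no bound state for all
sufficiently small $|\lambda|$.
\end{theorem}

In the remaining two theorems the range of $\lambda$ no longer depends on the
shape of the profile.

\begin{theorem}\label{uniform}
(a) Let $b<\beta a$. There is $\delta>0$, depending only on $b/a$, such that
no critical profile supported in $[-b,b]$ produces a bound state for an
admissible $\lambda$ with $\|\lambda f\|_{L^1}\le\delta a$.

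(b) Let $\gamma<\frac34$. There is $\delta>0$, depending only on $\gamma$,
such that every critical profile with $\|f'\|^2\le\gamma(\pi/a)^2\|f\|^2$
produces a bound state whenever $0<\|\lambda f\|_\infty\le\delta$.
\end{theorem}

\begin{theorem}\label{global}
Let $f$ be a critical profile supported in $[-b,b]$.

(a) There is no bound state for any admissible $\lambda$ if
\[
\frac ba\le\frac1{2\sqrt3}+\frac{\sqrt2}{3\pi}=0.4387\ldots
\]

(b) There is a bound state for every admissible $\lambda\ne0$ if
$\|f'\|^2\le\frac13(\pi/a)^2\|f\|^2$.

(c) These statements become false if their constants are replaced by $\frac23$
and $0.46$, respectively. In particular, the smallness of $\lambda$ cannot be
omitted in Theorems~\ref{nonexistence}--\ref{uniform}.
\end{theorem}

\section{Reduction to a rectangle}

By scaling we put $a=\pi$. We write $h=\pi\lambda f$ and $w=\pi+h$, work with
real functions, and set
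\[
\EE[u]:=\int\big(|\nabla u|^2-u^2\big)\,dx\,dy.
\]
A bound state exists if and only if $\EE[u]<0$ for some
$u\in H^1_0(\Omega_\lambda)$. Such a $u$ can be taken nonnegative, Lipschitz
and compactly supported in $\Omega_\lambda$; we extend it by zero. We use two
orthonormal bases of $L^2(0,\pi)$,
\[
\chi_n(y)=\sqrt{2/\pi}\,\sin ny,\qquad
\phi_j(y)=\sqrt{2/\pi}\,\sin\big(j-\tfrac12\big)y,\qquad n,j\ge1,
\]
and the numbers $q_n=\sqrt{n^2-1}$, $p_j=\sqrt{(j-\frac12)^2-1}$. Note that
$q_1=0$ and $p_1^2=-k_0^2$, where $k_0:=\sqrt3/2$.

Consider $H^1$ functions on a straight half-strip which vanish on its long
sides and equal $\psi$ at its end. By separation of variables, for
$\kappa\ge0$ the infimum of $\EE[u]+\kappa^2\|u\|^2$ over them is
$\tau_\kappa[\psi]=\sum_n(q_n^2+\kappa^2)^{1/2}(\psi,\chi_n)^2$. With
$\tau:=\tau_0$ we have
\begin{equation}\label{tail}
\tau[\psi]+\kappa(\psi,\chi_1)^2\le\tau_\kappa[\psi]\le
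(1+\kappa^2)\tau[\psi]+\kappa(\psi,\chi_1)^2.
\end{equation}
Since $\tau[\chi_1]=0$, trial functions may be multiples of $\sin y$ in the
tails, which then contribute nothing to $\EE$.

Let $\Pi:=(-b,b)\times(0,\pi)$ and
$T[v]:=\tau[v(b,\cdot)]+\tau[v(-b,\cdot)]$. On the space $\DD$ of
$v\in H^1(\Pi)$ with $v(\cdot,0)=0$ and $T[v]<\infty$ we define
\[
\NN[v]:=\int_\Pi\big(|\nabla v|^2-v^2\big)+T[v].
\]
This is the threshold form of the Neumann window with the tails eliminated.
Integration by parts gives, for $\alpha\in\R$,
\begin{equation}\label{shift}
\NN[v+\alpha\sin y]=\NN[v]-2\alpha\int_{-b}^bv(x,\pi)\,dx.
\end{equation}

The partial fraction expansion of the cotangent reads
\begin{equation}\label{fractions}
\pi m(t)=1+2\sum_{n=1}^\infty\Big(1-\frac{n^2}{t+n^2-1}\Big).
\end{equation}
Hence $m$ is strictly increasing and strictly concave on $(0,\infty)$. As
$m(k^2)$ is $\OO(k^{-2})$ at zero and $\OO(|k|)$ at infinity, the integral
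(\ref{Q}) converges absolutely for critical profiles. The next lemma expresses
the familiar fact that $m(k^2)$ is the Dirichlet-to-Neumann symbol of the
strip; cf.\ \cite{HW}.

\begin{lemma}\label{DtN}
If $f$ is a critical profile supported in $[-b,b]$, then
\[
Q(f)=\inf\{\NN[v]:\ v\in\DD,\ v(\cdot,\pi)=f\}.
\]
\end{lemma}

\begin{proof}
By the definition of $\tau$, the right-hand side is the infimum of $\EE[v]$
over $v\in H^1(\Omega_0)$ with $v(\cdot,0)=0$ and $v(\cdot,\pi)=f$. For
$\kappa>0$ the form $\EE[v]+\kappa^2\|v\|^2$ is minimized in this class by
$\hat v=\hat f(k)\sin\mu y/\sin\mu\pi$, where $\mu^2=1-k^2-\kappa^2$. The
minimum is $\int m(k^2+\kappa^2)|\hat f|^2dk$, and it decreases to $Q(f)$ as
$\kappa\downarrow0$.
\end{proof}

For smooth profiles the second-order criterion which follows is due to
\cite{BEGK}. We need it in the form (\ref{Q}) and for Lipschitz $f$, so we
include a proof. It uses the straightening of \cite{BGRS,EV}.

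\begin{proposition}\label{criterion}
Let $f$ be a critical profile and let $\lambda\ne0$ be sufficiently small. If
$Q(f)>0$, there is no bound state. If $Q(f)<0$, there is exactly one, and
(\ref{asymptotics}) holds.
\end{proposition}

\begin{proof}
For $u\in H^1_0(\Omega_\lambda)$ put $J=1+\lambda f$ and $U(x,y)=u(x,Jy)$. The
part of $\EE[u]$ coming from $|x|<b$, plus $T[U]$, equals
\[
\LL[U]:=\int_\Pi\Big(JU_x^2-2\lambda f'yU_xU_y
+\frac{1+\lambda^2f'^2y^2}{J}\,U_y^2-JU^2\Big)+T[U].
\]
Write $U=\alpha\sin y+\lambda V$ on $\Pi$, where $V$ belongs to the space
$\DD_0$ of those functions in $\DD$ which vanish at $y=\pi$ and are orthogonal
to $\sin y$ in $L^2(\Pi)$. Expansion in the basis $\chi_n$ and the Poincar\'e
inequality for the first coefficient give $\NN[V]\ge c\|V\|_{H^1}^2+T[V]$ on
$\DD_0$, with $c>0$.

The term of $\LL[U]$ linear in $\lambda$ is $-\lambda\pi\alpha^2\int f=0$.
After integration by parts in $y$, the coefficient of $\lambda^2$ is
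\[
\NN[V]-2\alpha\int_\Pi\big(2fV\sin y+f'V_x\,y\cos y\big)
+\alpha^2\int_\Pi\big(f^2+f'^2y^2\big)\cos^2y.
\]
Since $-(y\cos y)''-y\cos y=2\sin y$, this equals $\NN[V-\alpha fy\cos y]$.
Therefore
\begin{equation}\label{expansion}
\LL[U]=\lambda^2\NN[V-\alpha fy\cos y]
+\OO(|\lambda|^3)\big(\alpha^2+\|V\|^2_{H^1}\big).
\end{equation}
The function $V-\alpha fy\cos y$ has the upper trace $\pi\alpha f$. By
Lemma~\ref{DtN} and (\ref{shift}), the minimum of $\NN[V-\alpha fy\cos y]$
over $\DD_0$, attained by coercivity, is $\pi^2\alpha^2Q(f)$.

If $\alpha=0$, then $\EE[u]\ge\LL[U]\ge0$, so there is at most one bound
state. Suppose that it exists and equals $1-\kappa^2$, $\kappa>0$, with
eigenfunction $u$. Then $\alpha\ne0$, and (\ref{tail}) gives
$\LL[U]+\kappa\sum_\pm(U(\pm b,\cdot),\chi_1)^2\le0$. By (\ref{expansion})
this implies first $\|V\|_{H^1}\le C|\alpha|$, and then
\[
\pi^2\lambda^2Q(f)+\pi\kappa\big(1+\OO(\lambda)\big)\le C|\lambda|^3.
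\]
This is impossible if $Q(f)>0$, while for $Q(f)<0$ it gives
$\kappa\le-\pi\lambda^2Q(f)+\OO(|\lambda|^3)$.

Conversely, let $Q(f)<0$. Take $\alpha=1$ and the minimizing $V$, and continue
$u$ optimally into the tails for a given small $\kappa>0$. Then
\[
\EE[u]+\kappa^2\|u\|^2\le\pi^2\lambda^2Q(f)+\pi\kappa
+C\big(|\lambda|^3+\kappa|\lambda|+\kappa^2\big),
\]
which is negative for $\kappa=-\pi\lambda^2Q(f)-C'|\lambda|^3$ with $C'$ large.
\end{proof}

\section{Nonexistence of bound states}

\subsection{The critical length}

Define
\begin{equation}\label{sigma}
\sigma(b):=\inf\Big\{\sum_{j\ge2}p_j\coth(p_jb)\,(\psi,\phi_j)^2+\tau[\psi]:\
\psi\in L^2(0,\pi),\ (\psi,\phi_1)=1\Big\}.
\end{equation}
This function is finite, nonnegative and nonincreasing. It is continuous,
because $\coth(p_jb')/\coth(p_jb)\to1$ uniformly in $j$ as $b'\to b$. Hence
the equation
\begin{equation}\label{root}
k_0\cot k_0b+\sigma(b)=0
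\end{equation}
has exactly one root $b_*$ in $(0,\pi/k_0)$, at which its left-hand side
changes sign from plus to minus.

\begin{lemma}\label{window}
Let $v\in\DD\setminus\{0\}$ satisfy $\int_\Pi v\phi_1=0$. Then $\NN[v]\ge0$ if
$b=b_*$, and $\NN[v]>0$ if $b<b_*$. On the other hand, if $b_*<b<\pi/k_0$,
there is $v\in\DD$, odd in $x$, with $\NN[v]<0$.
\end{lemma}

\begin{proof}
For $v=\sum_jv_j(x)\phi_j(y)$ we have
\[
\NN[v]=\sum_{j\ge1}\int_{-b}^b\big(v_j'^2+p_j^2v_j^2\big)dx+T[v].
\]
The parts of $v$ even and odd in $x$ decouple, and only the term $j=1$ can be
negative. Suppose that $v$ is even, so that $v_1$ is even with zero mean, or
that $v$ is odd with $v_1(b)=0$. Then $\|v_1'\|\ge(\pi/b)\|v_1\|$, and
$\NN[v]>0$ because $\pi/b>k_0$.

Let now $v$ be odd with $v_1(b)=1$. For fixed $\psi=v(b,\cdot)$ the minimum of
$\NN$ is attained at $v_1=\sin k_0x/\sin k_0b$ and
$v_j=(\psi,\phi_j)\sinh p_jx/\sinh p_jb$, $j\ge2$. Taking the infimum over
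$\psi$, we obtain $2(k_0\cot k_0b+\sigma(b))$, and all the claims follow.
\end{proof}

Thus the window has at most one eigenvalue below the threshold if $b\le b_*$.
For $b>b_*$ it has one with an odd eigenfunction, besides the positive ground
state. Consequently $b_*=\beta\pi$.

\medskip\noindent{\em Proof of Theorem~\ref{nonexistence}(a).}
We may take $b=b_*$. If the upper trace of $v\in\DD$ has zero mean, then by
(\ref{shift}) we can achieve $\int_\Pi v\phi_1=0$ by adding a multiple of
$\sin y$, without changing $\NN[v]$. Lemmas~\ref{DtN} and \ref{window} show
that $Q\ge0$ on the linear space of zero-mean Lipschitz functions supported in
$[-b_*,b_*]$.

Suppose that $Q(f)=0$ for some $f\ne0$ in this space. The dilates
$f_\rho(x)=f(\rho x)$, $\rho>1$, belong to it too, and the Schwarz inequality
for $Q$ gives $Q(f_\rho)=Q(f_\rho-f)$. Since $m(k^2)\le C(1+|k|)$, we get
\[
Q(f_\rho)\le C\|f_\rho-f\|\,\|f_\rho-f\|_{H^1}=o(\rho-1)
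\qquad\text{as }\rho\downarrow1.
\]
However, $\rho\,Q(f_\rho)=\int(m(\rho^2k^2)-m(k^2))|\hat f|^2dk$, so Fatou's
lemma gives
\[
\liminf_{\rho\downarrow1}\frac{Q(f_\rho)}{\rho-1}\ge
\int2k^2m'(k^2)|\hat f|^2dk>0.
\]
This contradiction shows that $Q(f)>0$, and Proposition~\ref{criterion}
applies. \hfill$\square$

\medskip\noindent{\em Proof of Theorem~\ref{nonexistence}(b).}
Choose $b'$ with $b_*<b'<\min(b,\pi/k_0)$. Lemma~\ref{window} provides an odd
$v\in H^1(\Omega_0)$ with $\EE[v]<0$ whose boundary values vanish outside
$[-b',b']\times\{\pi\}$. Convolve it in $x$ with an even mollifier, so narrow
that $\EE$ stays negative and the upper trace $f$ lies in $C_0^\infty(-b,b)$.
This $f$ is odd, and it is nonzero because $\EE\ge0$ on $H_0^1(\Omega_0)$.
Lemma~\ref{DtN} gives $Q(f)<0$. \hfill$\square$

\subsection{The value of the constant}

Let $\sigma_\infty$ be given by (\ref{sigma}) with the hyperbolic cotangents
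replaced by one. It can be found exactly by the residue calculus technique,
which was applied to window-coupled guides in \cite{LR}.

\begin{lemma}\label{residue}
We have $\sigma_\infty=k_0\tan\theta$, where
\[
\theta:=\sum_{r=3}^\infty(-1)^{r+1}\theta_r,\qquad
\theta_r:=\arcsin\sqrt{\frac3{r^2-1}}.
\]
\end{lemma}

\begin{proof}
Up to an additive constant, we minimize a squared Hilbert norm on a closed
hyperplane. Hence there is a minimizer $\psi=\sum c_j\phi_j$, with $c_1=1$ and
$\sum_{j\ge2}p_jc_j^2<\infty$, and the Lagrange multiplier equals
$\sigma_\infty$. The Euler equation tested with $\chi_n$ reads
\[
\sum_{j\ge2}(p_j+q_n)c_j(\chi_n,\phi_j)+(q_n-\sigma_\infty)(\chi_n,\phi_1)=0.
\]
Since $(\chi_n,\phi_j)=-\chi_n'(\pi)\phi_j(\pi)/(q_n^2-p_j^2)$, this says that
the meromorphic function
\[
\Phi(z):=\frac{z-\sigma_\infty}{z^2+k_0^2}
+\sum_{j\ge2}\frac{(-1)^{j-1}c_j}{z-p_j}
\]
vanishes at every $q_n$, $n\ge1$. Therefore
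\[
\Psi(z):=\frac{(z^2+k_0^2)\Phi(z)}{zP(z)},\qquad\text{where}\quad
P(z):=\prod_{j\ge2}\frac{1-z/q_j}{1-z/p_j},
\]
is entire.

Consider the circles $|z|=N+\frac14$ with integer $N\to\infty$. On them
$\sum_{j\ge2}p_j^{-1}|z-p_j|^{-2}=\OO(N^{-1})$, so the Schwarz inequality
applied to the tail of the series gives $\Phi=o(N^{-1/2})$. Next, $q_j-j$ and
$p_j-(j-\frac12)$ are $\OO(j^{-1})$, and
$\sum_jj^{-1}|j-N\pm\frac14|^{-1}\to0$. Thus $|P|$ is comparable on these
circles to the modulus of
\[
\prod_{j\ge2}\frac{1-z/j}{1-z/(j-\frac12)}
=\frac{\Gamma(\frac32-z)}{\Gamma(\frac32)\,\Gamma(2-z)},
\]
which is of exact order $N^{-1/2}$ by the Stirling and reflection formulae.
It follows that $\Psi=o(N)$, so $\Psi$ is a real constant. At $z=ik_0$ we find
$1+i\sigma_\infty/k_0=\Psi P(ik_0)$. It remains to note that
$\arg P(ik_0)=\sum_{j\ge2}\big(\arctan\frac{k_0}{p_j}
-\arctan\frac{k_0}{q_j}\big)=\theta$.
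\end{proof}

\noindent{\em Proof of Theorem~\ref{nonexistence}(c).}
From $\sigma_\infty\le\sigma(b_*)\le\sigma_\infty\coth p_2b_*$ and
(\ref{root}) we obtain
\begin{equation}\label{bounds}
\frac\pi2+\theta\le k_0b_*\le\frac\pi2+\arctan\big(\tan\theta\,\coth p_2b_*\big).
\end{equation}
The first eight terms of $\theta$ add up to $0.3122\ldots$ The sequence
$\theta_r$ is completely monotone, being a power series in $1/r$ with
nonnegative coefficients. Two steps of Euler's transformation therefore show
that the remainder equals
\[
\tfrac12\theta_{11}+\tfrac14(\theta_{11}-\theta_{12})
+s\,(\theta_{11}-2\theta_{12}+\theta_{13})
\qquad\text{with}\quad\tfrac18\le s\le\tfrac14.
\]
To five decimals $\theta_{11},\theta_{12},\theta_{13}$ are $0.15878$,
$0.14535$, $0.13403$. The remainder thus lies between $0.0829$ and $0.0834$,
and $0.395<\theta<0.396$. The first inequality in (\ref{bounds}) gives
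$b_*>2.269>0.722\pi$. Then $\coth p_2b_*<1.013$, and the second gives
$k_0b_*<\frac\pi2+0.401$, whence $b_*<0.725\pi$. \hfill$\square$

\subsection{Deformations of small area}

We now prove Theorem~\ref{uniform}(a). Straightening is of no use here, since
nothing is assumed about the size of $h'$. Put $S:=\int h_+=\int h_-$ and
suppose that $S\le\frac14$ and $\EE[u]<0$, with $u\ge0$ Lipschitz and compactly
supported in $\Omega_\lambda$. Choose $\alpha\ge0$ so that $v:=u-\alpha\sin y$
satisfies $\int_\Pi v\phi_1=0$, and put
\[
g:=u(\cdot,\pi)=v(\cdot,\pi),\qquad Z:=\Pi\setminus\Omega_\lambda,\qquad
D:=\int_{\Pi\setminus Z}|\nabla v|^2.
\]
Since $g$ vanishes where $h\le0$, we have $\|g\|^2\le\pi D$.

Consider first the protruding part $\Omega^+=\Omega_\lambda\cap\{y>\pi\}$,
and let $\eta=S/\pi$. Its horizontal sections above $y=\pi+\eta$ have measure
at most $\pi$, so $\int u_x^2\,dx\ge\int u^2dx$ on each of them. Below that
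level we use $0\le u\le g+\int_\pi^y|u_y+\alpha|$, which bounds the integral of
$u^2$ there by $2\eta\|g\|^2+\eta^2\int_{\Omega^+}(u_y+\alpha)^2$. Moreover,
\[
\int_{\Omega^+}u_y^2=\int_{\Omega^+}(u_y+\alpha)^2+2\alpha\int g-\alpha^2S.
\]
Hence $\Omega^+$ contributes at least $2\alpha\int g-\alpha^2S-2SD$ to
$\EE[u]$. The rest of the strip contributes at least
$\NN[u]=\NN[v]-2\alpha\int g$. On the set $Z$, whose area is $S$, we have
$v=-\alpha\sin y$ and so $|\nabla v|^2+v^2=\alpha^2$. Altogether,
\begin{equation}\label{key}
(1-2S)D+T[v]<\int_\Pi v^2+\int_Zv^2.
\end{equation}
We may thus normalize $\int_\Pi v^2=1$, and then $D+T[v]\le4$.

Two more estimates are needed. On the part of a vertical section of $\Pi$
lying outside $Z$, the function $v^2$ is at most $\pi$ times the integral of
$v_y^2$ over that part. On the part lying in $Z$, we have $|v|\le|v(x,w(x))|$
if $w(x)\ge\pi/2$, and $v^2\le\alpha^2=\frac4\pi\int_{\pi/2}^\pi v^2dy$
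otherwise. Therefore
\begin{equation}\label{top}
\int_{-b}^b\sup_{0<y<\pi}v^2\,dx\le\pi D+\frac4\pi.
\end{equation}
Next, let $\Pi_\varepsilon=\Pi\cap\{y<\pi-\varepsilon\}$. A vertical section of
$Z$ which meets $\Pi_\varepsilon$ contains $(\pi-\varepsilon,\pi)$, so
\begin{equation}\label{spikes}
\int_{Z\cap\Pi_\varepsilon}|\nabla v|^2\le C_\varepsilon\int_Zv^2,\qquad
C_\varepsilon:=\pi\Big(\int_0^\varepsilon\sin^2y\,dy\Big)^{-1}.
\end{equation}

If the claim were false, we would have a sequence of such functions $v_n$ with
$S_n\to0$. By (\ref{spikes}), a subsequence converges weakly in every
$H^1(\Pi_\varepsilon)$ to some $v_\infty$. By the Rellich theorem and
(\ref{top}), it converges strongly in $L^2(\Pi)$. Thus $\|v_\infty\|=1$,
$\int_\Pi v_\infty\phi_1=0$, and $\int_{Z_n}v_n^2\to0$. Now (\ref{key}) and
(\ref{spikes}) give, for every $\varepsilon$,
\[
\limsup_{n\to\infty}\Big(\int_{\Pi_\varepsilon}|\nabla v_n|^2+T[v_n]\Big)\le1.
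\]
The traces $v_n(\pm b,\cdot)$ converge in every $L^2(0,\pi-\varepsilon)$, and
their components orthogonal to $\chi_1$ are bounded because $T[v_n]$ is. Hence
they are bounded, and weakly convergent, in $L^2(0,\pi)$. Fatou's lemma gives
$T[v_\infty]\le\liminf T[v_n]$. Letting $\varepsilon\to0$, we conclude that
$v_\infty\in\DD$ and $\NN[v_\infty]\le0$. As $b<b_*$, this contradicts
Lemma~\ref{window}. \hfill$\square$

\subsection{Deformations of arbitrary amplitude}

Theorem~\ref{global}(a) rests on an inequality for a single cross section.

\begin{lemma}\label{section}
Let $w>0$, $c\ge0$ and $\Lambda:=9\pi/32$. For $\psi\in H_0^1(0,w)$, extended
by zero, put $A=\int_0^\pi\psi\phi_1$ and
$e[\psi]=\int_0^w\psi'^2-\int_0^\pi\psi^2$. Then
\[
e[\psi]+\Lambda c^2(w-\pi)\ge-\tfrac34(A-c)_+^2-\pi\Lambda\,(A-c)_-^2.
\]
\end{lemma}

\begin{proof}
Let $w\ge\pi$. Put $\alpha=c\sqrt\Lambda$ and $v=\psi-\alpha\sin y$, so that
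$(v,\phi_1)=A-c$. Expanding $v$ in the basis $\phi_j$, we get
\[
\int_0^\pi(\psi'^2-\psi^2)=\int_0^\pi(v'^2-v^2)-2\alpha\psi(\pi)
\ge-\tfrac34(A-c)^2-2\alpha\psi(\pi).
\]
We add $\int_\pi^w\psi'^2\ge2\alpha\psi(\pi)-\alpha^2(w-\pi)$ and use
$\frac34<\pi\Lambda$.

Let $w=2\xi<\pi$. Then $e$ is positive definite. The function
$\frac43\big(\frac{\sin y}{2\cos\xi}-\sin\frac y2\big)$ solves
$-v''-v=\sin\frac y2$ with Dirichlet conditions on $(0,w)$. The Schwarz
inequality for $e$ therefore gives $A^2\le G\,e[\psi]$, where
\[
G=\frac{16}{9\pi}\Big(\tan\xi+\frac12\sin\xi\cos\xi-\frac32\xi\Big)
\le\frac{16}{9\pi}\int_0^\xi\tan^2s\,ds
\le\frac1{\Lambda(\pi-w)}-\frac1{\pi\Lambda}.
\]
In the last step we used $\tan s\le(\frac\pi2-s)^{-1}$. If $A\ge c$, it follows
that $e[\psi]\ge\Lambda(\pi-w)c^2$. If $A<c$, we use
\[
c^2\le\Big(G+\frac1{\pi\Lambda}\Big)\Big(\frac{A^2}G+\pi\Lambda(c-A)^2\Big)
\le\frac{e[\psi]+\pi\Lambda(c-A)^2}{\Lambda(\pi-w)}.
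\]
In both cases we obtain the claim.
\end{proof}

\noindent{\em Proof of Theorem~\ref{global}(a).}
The assumption says that $2b\le\ell_++\ell_-$, where
\[
\ell_+:=\frac\pi{2k_0}=\frac\pi{\sqrt3},\qquad
\ell_-:=\frac\pi{2\sqrt{\pi\Lambda}}=\frac{2\sqrt2}3.
\]
Let $u\ge0$ be Lipschitz with compact support in $\Omega_\lambda$, and put
$A(x)=\int_0^\pi u\phi_1\,dy\ge0$. The tails contribute nonnegatively to
$\EE[u]$. Since $2b<\pi$, we have $\int u_x^2dx\ge\int u^2dx$ on each line
$y>\pi$. Therefore
\[
\EE[u]\ge\int_{-b}^b\big(A'^2+e[u(x,\cdot)]\big)dx
\ge\int_{-b}^b\Big(A'^2-\tfrac34(A-c)_+^2-\pi\Lambda(A-c)_-^2\Big)dx
\]
for every $c\ge0$, by Lemma~\ref{section} and $\int h=0$.

Let $c$ be the least number not smaller than $\min_{[-b,b]}A$ for which the
subset $\{A>c\}$ of $[-b,b]$ has measure at most $\ell_+$. Then $A$ takes the
value $c$, and $\{A<c\}$ has measure at most $\ell_-$. Each component of
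either set has an endpoint at which $A=c$. On such an interval of length $\ell$
we have $\int A'^2\ge(\frac\pi{2\ell})^2\int(A-c)^2$. Hence $\EE[u]\ge0$.
\hfill$\square$

\section{Existence of bound states}

\noindent{\em Proof of Theorem~\ref{existence}.}
We have $m(\frac34)=0$ and $m'(\frac34)=\frac\pi2$. By strict concavity,
$m(t)<\frac\pi2(t-\frac34)$ for $t\ne\frac34$, and so
\[
Q(f)<\frac\pi2\Big(\|f'\|^2-\frac34\|f\|^2\Big)
\]
for every critical profile. Part (a) follows from
Proposition~\ref{criterion}.

For (b), fix $k$ with $\frac34<k^2<\gamma$ and a nonzero
$\varphi\in C_0^\infty(\R)$. Let $f_L$ be the derivative of
$F_L(x)=L^{-1/2}\varphi(x/L)\cos kx$. For every even, continuous and
polynomially bounded $g$ we have
$\int g|\hat F_L|^2\to\frac12g(k)\|\varphi\|^2$ as $L\to\infty$. Taking
$g(s)=s^2$, $s^4$ and $s^2m(s^2)$, we find
\[
\frac{\|f_L'\|^2}{\|f_L\|^2}\to k^2<\gamma,\qquad
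\frac{Q(f_L)}{\|f_L\|^2}\to m(k^2)>0.
\]
Thus $f_L$ has the required properties for large $L$. \hfill$\square$

\medskip\noindent{\em Proof of Theorem~\ref{uniform}(b).}
The function
\[
u(x,y)=\sin y+2\sin\frac{h(x)}2\,\sin\frac y2
\]
vanishes on both boundaries and equals $\sin y$ in the tails. With
$I:=\int_0^w\sin^2\frac y2\,dy=\frac12(\pi+h+\sin h)$ we compute
\begin{align*}
\int_0^wu_x^2\,dy&=I\,h'^2\cos^2\frac h2=\frac\pi2\big(1+\OO(h)\big)h'^2,\\
\int_0^w(u_y^2-u^2)\,dy&=-2\sin\frac h2\cos^3\frac h2-3I\sin^2\frac h2
=-h-\frac{3\pi}8h^2+\OO(h^3).
\end{align*}
For $\|\lambda f\|_\infty\le\delta<1$ this gives
$\EE[u]\le\frac\pi2\big((1+C\delta)\gamma-\frac34+C\delta\big)\|h\|^2$ with an
absolute constant $C$. This is negative for small $\delta$. \hfill$\square$

\medskip\noindent{\em Proof of Theorem~\ref{global}(b).}
As in \cite{EV}, we modulate the lowest transverse mode by a function of the
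local width. We choose this function nonlinear, and we do not let the mode
spread beyond the width $3\pi/2$. With $J=1+\lambda f$ and
$\tilde J=\min(J,\frac32)$, put
\[
u=\frac{\varphi(J)}{\tilde J^{1/2}}\,\chi_1\Big(\frac y{\tilde J}\Big)
\quad\text{for }y<\pi\tilde J,\qquad
\varphi(J)^2=\begin{cases}2J^3/(1+J),&J\le\frac32,\\[1mm]
\frac{18}5J(J-1),&J\ge\frac32,\end{cases}
\]
and $u=0$ elsewhere. The positive function $\varphi$ is continuous and
piecewise smooth, and $u=\chi_1$ in the tails. It is chosen so that
\[
\int(u_y^2-u^2)\,dy=\varphi^2(\tilde J^{-2}-1)=-2J(J-1)
=-2\lambda f-2\lambda^2f^2.
\]
Furthermore, $\int u_x^2\,dy=M(J)J'^2$ almost everywhere, with $M$ as follows.
For $J<\frac32$, put $s=J/(1+J)<\frac35$ and
$K^2=\|\frac12\chi_1+y\chi_1'\|^2=\frac{\pi^2}3+\frac14$. Then
\[
M=\varphi'^2+\frac{K^2\varphi^2}{J^2}
=2s\Big(\frac{(3-s)^2}4+K^2\Big)\le\frac65\Big(\frac{36}{25}+K^2\Big)<5.98,
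\]
because the expression increases with $s\in(0,1)$. For $J>\frac32$,
\[
M=\varphi'^2=\frac{18}5\Big(1+\frac1{4J(J-1)}\Big)\le\frac{24}5.
\]
Hence $\EE[u]<2\lambda^2\big(3\|f'\|^2-\|f\|^2\big)\le0$. \hfill$\square$

\section{Concluding remarks}

It remains to prove Theorem~\ref{global}(c). We do so by two examples, both
with $\lambda=1$ and $f=h/\pi$.

\medskip\noindent{\em A short deformation which binds.}
Let $b=2\pi/3$, and join the rectangle $(b-\pi,b)\times(0,4\pi/3)$ to the
half-strip $(b,\infty)\times(0,\pi)$. Put $u=\sin y$ in the half-strip. In the
rectangle let $u$ solve $\Delta u+u=0$, with the value $\sin y$ on the common
segment and zero on the rest of the boundary. Expanding in $\sin z_ny$, where
$z_n=3n/4$, we find
\[
\EE[u]=\frac3{2\pi}\sum_{n=1}^\infty\frac{\sin^2\pi z_n}{(z_n^2-1)^2}\,m(z_n^2).
\]
The first three terms of the sum are less than $-0.95$, $0.72$ and $0.07$, and
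the fourth vanishes. The others add up to at most
$1.01\cdot\frac43\int_3^\infty(z^2-1)^{-3/2}dz<0.09$. Thus $\EE$ is negative on
some function compactly supported in this L-shaped region.

The rectangle has area $2b\pi$, and the support keeps a positive distance from
the walls. Hence the support lies under the graph of a smooth $w>0$ with
$w-\pi\in C_0^\infty(-b,b)$ and $\int_{-b}^bw=2b\pi$. This is a critical
deformation with $b/a=\frac23$ which has a bound state.

\medskip\noindent{\em A slowly varying deformation which does not bind.}
Let $k^2=\frac32$, $\nu^2=\frac12$ and
$m_0=m(\frac32)=\nu\coth\nu\pi$. For small $\eta>0$ the function
\[
U=\sin y+\eta\cos kx\,\frac{\sinh\nu y}{\sinh\nu\pi}
\]
solves $\Delta U+U=0$ and is positive for $0<y<\pi+h_\eta(x)$, where $h_\eta$
is periodic and
\[
h_\eta=\eta\cos kx+m_0\eta^2\cos^2kx+\OO(\eta^3)\qquad\text{in }C^1.
\]
Let $L$ be a large odd multiple of $\pi/k$, so that $U_x=0$ and $h_\eta<0$ at
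$x=\pm L$. Fix $H\in(0,\pi)$. Put $h=h_\eta$ on $[-L,L]$, and continue it by a
compactly supported nonpositive function made of transitions of unit length and
one plateau $h=-H$. The length of the plateau is fixed by $\int h=0$; it is
$2L\langle h_\eta\rangle/H+\OO(1)$, where $\langle\cdot\rangle$ is the mean
over a period.

For $u\in C_0^\infty(\Omega_1)$ the part of $\EE[u]$ coming from $|x|<L$ equals
$\int U^2|\nabla(u/U)|^2\ge0$. The rest is nonnegative because $h\le0$ there.
So there is no bound state, although as $L\to\infty$
\[
\frac{\|h'\|^2}{\|h\|^2}\to
\frac{\langle h_\eta'^2\rangle}{\langle h_\eta^2\rangle+H\langle h_\eta\rangle}
=\frac{k^2}{1+Hm_0}+\OO(\eta).
\]
For $\eta\to0$ and $H\to\pi$ the right-hand side tends to
$0.4581\ldots<0.46$. This completes the proof of Theorem~\ref{global}.

\medskip
The weak-coupling constants $\beta$ and $\frac34$ are therefore optimal, while
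the best constants valid at all amplitudes are strictly smaller. The latter lie
in the intervals $[0.4387,\frac23]$ and $[\frac13,0.46)$, respectively; we have
not determined them.

\end{document}
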